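\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rmax}{\operatorname{\widetilde{\max}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Gromov width of multiplicity free manifolds]
{A uniform lower bound for the Gromov width of multiplicity free manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Biran predicts that a closed symplectic manifold with
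integral symplectic class has Gromov width at least $1$. We study it for
multiplicity free Hamiltonian manifolds, the nonabelian analogues of toric
manifolds, without assuming that they are K\"ahler. The main theorem states
that in the integral case their Gromov width is at least $1/2$, whatever the
dimension and the group. The conjectured bound $1$ holds when the group has
semisimple rank at most one, and, for every group, when the fibers of the
moment map have torsion free first homology. The balls are found near an
orbit on which the norm of the moment map is maximal. A circle action
obtained from Thimm's trick identifies a neighborhood of this orbit with a
K\"ahler disc bundle, and a reduction to groups of rank two bounds the size
of this neighborhood from below.
\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------------------------
\section{Introduction}

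Gromov's nonsqueezing theorem shows that volume is not the only obstruction
to embedding a ball symplectically. The \textbf{Gromov width} $w_G(M)$ of a
$2n$-dimensional symplectic manifold $(M,\omega)$ is the supremum of the
numbers $r$ for which the ball of capacity $r$,
$$B^{2n}(r)=\{z\in\C^n \mid \pi|z|^2<r\},$$
embeds symplectically in $M$. We call $M$ \textbf{integral} if $\omega$ has
integer periods. Biran conjectured that $w_G(M)\ge 1$ for every closed
integral $M$; see \cite{B1} and the discussion in \cite{FLP}. In this
generality no positive lower bound seems to be known, even in a fixed
dimension.

A closed connected symplectic manifold with a Hamiltonian action of a compact
connected Lie group $K$ is \textbf{multiplicity free} if all of its nonempty
symplectic quotients are points. We prove the following.

\begin{theorem}\label{main}
Let $M$ be an integral multiplicity free $K$-manifold with moment map $\mu$.
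Then
$$w_G(M)\ge \tfrac12 .$$
Moreover, Biran's bound $w_G(M)\ge1$ holds in each of the following cases:
\begin{enumerate}
\item[(a)] $H_1(\mu^{-1}(x);\Z)$ is torsion free for every $x\in\lie k^*$;
\item[(b)] $K$ has semisimple rank at most one.
\end{enumerate}
\end{theorem}

Outside of cases (a) and (b) the theorem falls short of the conjecture by a
factor of two, and we do not remove this factor.

Toric manifolds and coadjoint orbits are the basic multiplicity free
manifolds, and the conjecture is known for both. For orbits of arbitrary
groups it follows from work of Fang, Littelmann and Pabiniak \cite{FLP}.
Kaveh \cite{Ka} proved it for projective manifolds with a very ample class.
For a general ample class, the estimate of Ein, K\"uchle and Lazarsfeld
\cite{EKL} for Seshadri constants gives $w_G\ge 1/n$. A multiplicity free
manifold with an invariant compatible complex structure is a spherical
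variety. Its ample line bundles are globally generated \cite{Br}, so Seshadri
constants give $w_G\ge1$.

Woodward \cite{W} showed that such a complex structure need not exist, already
for $K=U(2)$. In the non-K\"ahler setting, the closest results are the
action-angle charts of Alekseev, Hoffman, Lane and Li \cite{AHLL} and of
Hoffman and Lane \cite{HL}. They bound the width from below by the size of a
simplex that fits in a polytope depending on $M$. These papers apply the
bound to coadjoint orbits, and do not give an estimate that is uniform over
multiplicity free manifolds. Theorem \ref{main} gives a bound independent of
$M$, of $K$ and of the dimension. Part (b) settles the conjecture for the
groups $SU(2)\times (S^1)^k$ and their quotients, such as $U(2)$, in all
dimensions.

The proof uses the linearization argument of Karshon and Tolman \cite{KT},
applied to an action obtained from Thimm's trick. This combination is due to
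Pabiniak \cite{P}, who used it for the Gelfand-Tsetlin torus of a unitary
coadjoint orbit. Our action is that of a single circle, and a theorem of Knop
\cite{Kn} shows that it is smooth until the moment image reaches a new wall of
the Weyl chamber. The main new point is Proposition \ref{half}: this cannot
happen before the moment map of the circle reaches the value $1/2$.

\textbf{Organization.} Section \ref{prelim} collects the facts that we use
about multiplicity free manifolds and disc bundles. Section \ref{action}
constructs the circle action. Theorem \ref{main} is proved in Section
\ref{proof}, and Section \ref{examples} discusses the limits of the method.

%------------------------------------------------------------------
\section{Preliminaries}\label{prelim}

\subsection{Conventions}
We take $S^1=\R/\Z$ and $\iota(\xi_M)\omega=-d\pair{\mu}{\xi}$. Fix a maximal
torus $T\subset K$, with Weyl group $W$, positive roots $\Phi^+$ and chamber
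$\lie t^*_+$. Fix also an invariant inner product $(\cdot,\cdot)$ on
$\lie k^*$, and regard $\lie t^*$ as a subspace of $\lie k^*$. Near a fixed
point $p$ with isotropy weights $\gamma_j$, the moment map of $T$ is
$$\mu_T=\mu_T(p)+\pi\sum|z_j|^2\gamma_j .$$
For $x\in\lie t^*$ let $\Phi_x^+$ be the set of roots $\alpha$ with
$\pair{x}{\alpha^\vee}>0$. The isotropy weights of the coadjoint orbit
$K\cdot x$ at $x$ are the roots $-\alpha$ with $\alpha\in\Phi^+_x$. The
corresponding invariant spheres have area $\pair{x}{\alpha^\vee}$.

Suppose that a circle acts on a connected symplectic submanifold of $M$, with
moment map $h$ and a fixed point $p$. Rotating a path from $p$ to $y$ produces
a disc of area $h(y)-h(p)$, bounded by the orbit of $y$. So if $M$ is
integral, then
\begin{equation}\label{integer}
h(y)-h(p)\in\Z\quad\text{for every fixed point }y.
\end{equation}

\subsection{Multiplicity free manifolds}
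Let $M$ be a closed connected Hamiltonian $K$-manifold. Write $\Psi(y)$ for the
point of $\lie t^*_+$ conjugate to $\mu(y)$. By Kirwan's theorem \cite{Ki},
$\Delta=\Psi(M)$ is a convex polytope and $\Psi$ has connected fibers. Thus
$M$ is multiplicity free exactly when these fibers are $K$-orbits, or
equivalently when $\dim M/K=\dim\Delta$. Assume that this is the case. Then
$M/K\to\Delta$ is a homeomorphism, $\Psi\colon M\to\Delta$ is open, and
\begin{equation}\label{dimension}
\dim M\le\dim K+\dim T.
\end{equation}

For $x\in\lie t^*$, with stabilizer $K_x$, the \textbf{cross-section} at $x$ is
$$Y_x=\mu^{-1}\bigl(K_x\cdot\{x'\in\lie t^*\mid
\pair{x'}{\alpha^\vee}>0\text{ for all }\alpha\in\Phi^+_x\}\bigr).$$
It is a symplectic submanifold, and $K\times_{K_x}Y_x\to M$ is an open
embedding \cite{GS}. If $\mu(y)=x$, then $T_yM$ is the symplectic direct sum
of $T_yY_x$ and a copy of $T_x(K\cdot x)$.

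We quote three results from \cite{Kn}. The first is standard. The third is
Delzant's conjecture, whose proof also relies on work of Losev.

\begin{theorem}[Knop \cite{Kn}]\label{knop}
Let $M$ be multiplicity free. Let $A$ be the affine span of $\Delta$, and
$\Delta^\circ$ the interior of $\Delta$ in $A$.
\begin{enumerate}
\item[(i)] The set $\Sigma=\mu^{-1}(\Delta^\circ)$ is a symplectic
submanifold, and $K\cdot\Sigma$ is dense in $M$. All points of $\Sigma$ have
the same stabilizer, the principal isotropy group.
\item[(ii)] There is a finite group $W_M$ of transformations of $A$, each the
restriction of an element of $W$, with the following property. The smooth
$K$-invariant functions on $M$ are exactly the functions $f\circ\Psi$ with
$f\in C^\infty(A)$ invariant under $W_M$.
\item[(iii)] The polytope $\Delta$ and the principal isotropy group determine
$M$ up to isomorphism of Hamiltonian $K$-manifolds.
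\end{enumerate}
\end{theorem}

\begin{lemma}\label{fixed}
Let $M$ be multiplicity free, and let $T'\subset T$ be a subtorus with
centralizer $K'$. Every component $M'$ of $M^{T'}$ is a multiplicity free
$K'$-manifold with moment map $\mu|_{M'}$.
\end{lemma}

\begin{proof}
The group $K'$ is connected, and $\mu(M')\subset(\lie k^*)^{T'}=(\lie k')^*$.
The preimage in $M'$ of a coadjoint $K'$-orbit is connected, and lies in
$(K\cdot y)^{T'}$ for some $y$. The tangent space of $(K\cdot y)^{T'}$ at any
of its points $y'$ is $(\lie k\cdot y')^{T'}=\lie k'\cdot y'$. Hence its
components are $K'$-orbits.
\end{proof}

\subsection{Balls in K\"ahler disc bundles}
Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that
$dd^c(\pi|z|^2)$ is the standard form on $\C^n$. Let $\rmax$ be a regularized
maximum of two real numbers. It is smooth, convex and nondecreasing, commutes
with adding a constant to both arguments, and equals the maximum when the
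arguments differ by at least $1$. It therefore preserves plurisubharmonicity
and strict plurisubharmonicity.

The next lemma is a version of the standard passage from Seshadri constants to
symplectic balls, which goes back to McDuff and Polterovich \cite{MP}.

\begin{lemma}\label{ball}
Let $(B,\omega_B)$ be an integral coadjoint orbit of a compact connected
group, with its K\"ahler structure. Let $\pr\colon N\to B$ be a Hermitian
holomorphic vector bundle, and put $q=\pi|z|^2$ on $N$. Suppose that
$0<c\le1$ and that
$$\Omega=\pr^*\omega_B+dd^cq$$
is K\"ahler on $E=\{q<c\}$. Then $w_G(E,\Omega)\ge c$.
\end{lemma}

\begin{proof}
If $B$ is a point then $E$ is a ball, so assume it is not. Fix $p\in B$,
regarded as a point of the zero section, and numbers $0<r<s<c'<c$.

Embed $B$ in a projective space using the sum of the fundamental weights of
those simple roots whose spheres in $B$ have positive area. These areas are at
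least $1$, so $\omega_B\ge\omega_{FS}|_B$. Choose unitary coordinates with
$p=[1:0:\dots:0]$, and put
$$\theta=\log\Bigl(\sum_{j\ge1}|Z_j|^2\Big/\sum_{j\ge0}|Z_j|^2\Bigr).$$
The function $\theta\le0$ is smooth away from $p$, and
$\omega_B+s\,dd^c\theta\ge0$ there. In local coordinates $u$ at $p$ we have
$\theta=\log|u|^2+O(1)$.

For $0<t<c$, the form $\pr^*\omega_B+t\,dd^c\log q$ is pulled back from
$\mathbb P(N)$. Along $\{q=t\}$ it agrees with $\Omega$ on $\ker\partial q$.
Hence it is semipositive everywhere off the zero section. Choose a smooth
convex function $g$ with $g'(\tau)=s$ for $\tau\ll0$ and $g(\tau)=e^\tau$ for
$\tau\ge\log c'$. Since $s\le g'(\log q)<c$ on $E$, we get
$\pr^*\omega_B+dd^cg(\log q)\ge0$ on $E$ minus the zero section.

Set $g(\log 0)=-\infty$, and define on $E\setminus\{p\}$
$$\varphi=(1-\varepsilon)\rmax\bigl(g(\log q),\,s\,\theta\circ\pr-1\bigr)
+\varepsilon q .$$
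Here $\varepsilon>0$ is so small that $s'=(1-\varepsilon)s>r$. The function
$\varphi$ is smooth, and it equals $q$ where $q\ge c'$. The form
$\pr^*\omega_B+dd^c\varphi\ge\varepsilon\Omega$ is K\"ahler. On a small
coordinate ball $\{|\zeta|\le\delta\}$ about $p$ in $E$, it has a potential
$\psi=s'\log|\zeta|^2+O(1)$.

Pick $r<r'<s'$. There is a smooth, radial, strictly plurisubharmonic function
$f$ on $\C^n$, $n=\dim_\C E$, which equals $\pi|\zeta|^2$ on $B^{2n}(r)$ and
equals $r'\log|\zeta|^2+O(1)$ at infinity. Put
$$f_R(\zeta)=f(R\zeta)-r'\log R^2-C .$$
Choose $C$ so that $f_R<\psi-1$ near $\{|\zeta|=\delta\}$ for all $R\ge1$. On
$R^{-1}B^{2n}(r)$ we have $\psi\le-s'\log R^2+O(1)$, so $f_R>\psi+1$ there when
$R$ is large.

Replace $\psi$ by $\rmax(\psi,f_R)$. This gives a smooth K\"ahler form
$\Omega'$ on $E$, for which $R^{-1}B^{2n}(r)$ is a standard ball of capacity
$r$. The difference $\Omega'-\Omega$ is $dd^c$ of a smooth compactly supported
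function. By Moser's argument along the linear path of K\"ahler forms,
$(E,\Omega')$ is symplectomorphic to $(E,\Omega)$. Finally, $r<c$ was
arbitrary.
\end{proof}

%------------------------------------------------------------------
\section{The circle action near an extremal orbit}\label{action}

From now on $M$ is integral and multiplicity free.

\subsection{The extremal orbit}
Choose $v\in\Delta$ of maximal norm, and put $L=K_v$ and $Y=Y_v$. Then $v$ is a
vertex of the polytope $\mu_T(M)$, and $\mu^{-1}(v)=\mu_T^{-1}(v)$. This fiber
is therefore an orbit of the connected group $L$ on which $T$ acts trivially.
It follows that it is a single point $p$.

The tangent space $V=T_pY$ is a unitary representation of $L$. Let $\mu_V$ be
its quadratic moment map, and let $q(z)=\pi|z|^2$. Let $\Psi_V(z)\in\lie t^*$ be
the conjugate of $\mu_V(z)$ that is dominant for $L$, and put $C=\Psi_V(V)$.
Since $\Psi_V(z)$ is a value of the moment map of $T$ on $L\cdot z$,
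\begin{equation}\label{hull}
\Psi_V(z)\in q(z)\cdot\operatorname{conv}\{\text{weights of }V\}.
\end{equation}

The equivariant Darboux theorem identifies a neighborhood of $p$ in $Y$ with a
neighborhood of $0$ in $V$. There $\mu=v+\mu_V$ and $\Psi=v+\Psi_V$. By
homogeneity, all fibers of $\Psi_V$ are $L$-orbits. In particular
$\mu_V^{-1}(0)=\{0\}$. As $\Psi$ is open, $\Delta$ coincides with $v+C$ near
$v$. By convexity,
\begin{equation}\label{cone}
\Delta\subset v+C .
\end{equation}

\begin{lemma}\label{linear}
There is $\xi\in\lie t$ such that $q(z)=\pair{\Psi_V(z)}{\xi}$ for all
$z\in V$.
\end{lemma}

\begin{proof}
By Kirwan's theorem for $\mathbb P(V)$, the set
$\{(\Psi_V(z),q(z))\mid z\in V\}$ is a convex cone. It is the graph of a
function on $C$, because $q$ is constant on $L$-orbits. This function is thus
additive and positively homogeneous, so it extends to a linear function.
\end{proof}

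Define a continuous invariant function on $M$ by
$$h=\pair{\Psi-v}{\xi}.$$
By \eqref{cone} it is nonnegative, and it vanishes exactly on $K\cdot p$.
Define also
$$b=\sup\{c>0\mid \pair{v+c\gamma}{\alpha^\vee}\ge0
\text{ for all weights $\gamma$ of $V$ and all }\alpha\in\Phi_v^+\}
\in(0,\infty].$$
This is the first time at which one of the rays $v+t\gamma$ meets a wall that
does not contain $v$.

\subsection{Smoothness and periodicity}
For the rest of this section let $c=\min(1,b)$ and $Y^c=Y\cap\{h<c\}$.

\begin{proposition}\label{circle}
We have $\{h<c\}=K\cdot Y^c$. On this set $h$ is smooth, and it generates a
circle action commuting with $K$.
\end{proposition}

\begin{proof}
Let $h(y)<c$ and $x=\Psi(y)$. By \eqref{cone}, $x=v+\Psi_V(z)$ with
$q(z)<c$. By \eqref{hull}, $x$ is a convex combination of $v$ and the points
$v+c\gamma$, in which $v$ has a positive coefficient. So
$\pair{x}{\alpha^\vee}>0$ for all $\alpha\in\Phi^+_v$. This proves the first
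assertion. It also shows that every root orthogonal to $x$ is orthogonal to
$v$. Stabilizers in $W$ are generated by reflections, so $W_x\subset W_v$.

Let $\ell=\pair{\,\cdot-v}{\xi}$, an affine function on $A$. Near $K\cdot p$
the function $h$ is smooth, since it equals $q$ on $Y$. By Theorem
\ref{knop}(ii), $\ell$ agrees on a neighborhood of $v$ in $\Delta$ with a smooth
$W_M$-invariant function. Comparing derivatives at $v$ shows that $\ell$ is
invariant under the stabilizer $(W_M)_v$.

Since $W_x\subset W_v$, we have $(W_M)_x\subset (W_M)_v$. So $\ell$ is invariant
under $(W_M)_x$. Multiply $\ell$ by a $(W_M)_x$-invariant cutoff function
supported near $x$, and sum the translates over $W_M/(W_M)_x$. The result is a
smooth $W_M$-invariant function equal to $\ell$ near $x$. By Theorem
\ref{knop}(ii) again, $h$ is smooth near $y$.

The Hamiltonian flow of $h$ commutes with $K$ and preserves $\mu$. So it is
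complete, and it preserves $Y^c$ and $\Sigma\cap\{h<c\}$. On $Y$ near $p$ it is
the flow of $q$, which has period one. On $\Sigma$ we have
$h=\pair{\mu-v}{\xi}$, so there the flow is the action of $\exp(t\xi)$. This is
Thimm's trick. It follows that $\exp\xi$ fixes the points of $\Sigma$ close to
$K\cdot p$. By Theorem \ref{knop}(i) it fixes all of $\Sigma$, and the time one
map is the identity on $\{h<c\}$.
\end{proof}

\subsection{Identification with a disc bundle}

\begin{proposition}\label{standard}
The Hamiltonian $L$-manifold $Y^c$ is isomorphic to the ball
$\{q<c\}\subset V$, with moment map $v+\mu_V$.
\end{proposition}

\begin{proof}
This is an $L$-equivariant form of the argument of \cite{KT}, and we give the
details. The set $\{h<c\}=K\times_LY^c$ is connected, being the preimage under
$\Psi$ of a convex set. Since $L$ is connected, so is $Y^c$. By
\eqref{integer} and $c\le1$, the only critical point of the proper function
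$h\colon Y^c\to[0,c)$ is the nondegenerate minimum $p$. Hence $Y^c$ is
contractible.

Choose a primitive $\lambda$ of $\omega$ on $Y^c$ which equals
$\frac12\sum(x_jdy_j-y_jdx_j)$ near $p$, and average it over $L\times S^1$. If
$\eta$ is the vector field generating the circle, then $d(\lambda(\eta))=dh$,
so $\lambda(\eta)=h$. The vector field $X$ defined by
$\iota(X)\omega=\lambda$ therefore satisfies $dh(X)=h$. Its flow $\phi^t$
multiplies both $\omega$ and $h$ by $e^t$. By properness, $\phi^t(y)$ is defined
whenever $e^th(y)<c$, and tends to $p$ as $t\to-\infty$. In the Darboux chart
$\phi^t(z)=e^{t/2}z$. Thus
$$z\longmapsto\phi^t(e^{-t/2}z),\qquad t\gg0,$$
is independent of $t$, and is an equivariant symplectomorphism from $\{q<c\}$
onto $Y^c$. It preserves the moment maps, because they agree at $p$.
\end{proof}

\begin{proposition}\label{bound}
We have $w_G(M)\ge\min(1,b)$.
\end{proposition}

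\begin{proof}
Let $B=K\cdot p$. It is an integral coadjoint orbit. Write it as a K\"ahler
manifold $K^\C/P$, and let $P$ act on $V$ through its Levi quotient $L^\C$.
Then $N=K\times_LV$ is a Hermitian holomorphic bundle. Its Chern connection is
the invariant connection with horizontal space $\lie l^\perp$. Propositions
\ref{circle} and \ref{standard} identify $\{h<c\}$ with
$E=\{q<c\}\subset N$.

The form $dd^cq$ has the invariant primitive
$\frac{i}{4\pi}(\bar\partial-\partial)q$. This primitive vanishes on horizontal
vectors, and equals $\frac12\sum(x_jdy_j-y_jdx_j)$ on the fibers. So
$\Omega=\pr^*\omega_B+dd^cq$ is standard on the fiber $V$, and has moment map
$[k,z]\mapsto k\cdot(v+\mu_V(z))$. The form $\omega$ has the same two
properties. These determine an invariant two-form, because the orbit directions
and the fiber span each tangent space. Hence $\omega=\Omega$ on $E$.

The $(1,1)$-form $\Omega$ is therefore nondegenerate on the connected set $E$.
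It is positive along the zero section, so it is K\"ahler on $E$. Now apply
Lemma \ref{ball}.
\end{proof}

%------------------------------------------------------------------
\section{Proof of the main theorem}\label{proof}

\subsection{Segments in the moment image}
Let $\beta$ be a weight of $V$. A vector $z$ of weight $\beta$ has
$\mu_V(z)=q(z)\beta$. So $\beta\neq0$, and maximality of $|v|$ gives
\begin{equation}\label{negative}
(v,\beta)<0 .
\end{equation}
Let $H_\beta\subset T$ be the kernel of $\beta$, and let $R_\beta$ be the
component of $M^{H_\beta}$ through $p$. The circle $T/H_\beta$ acts on
$R_\beta$, with moment map $\sigma$ given by $\mu_T=v+\sigma\beta$. By
\eqref{integer}, $\sigma$ is an integer at every $T$-fixed point of $R_\beta$.

\begin{lemma}\label{segment}
The segment $\{v+s\beta\mid 0\le s\le1\}$ is contained in $\mu(R_\beta)$.
Consequently
\begin{equation}\label{norm}
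(v+s\beta,\beta)\le(s-\tfrac12)|\beta|^2\qquad\text{for all }s\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the identity component of the centralizer of $H_\beta$ in $K$. Then
$R_\beta$ is a closed Hamiltonian $G$-manifold with moment map $\mu$. The roots
of $G$ are the roots of $K$ lying in $\Z\beta$. So either $G=T$, or $G$ has
exactly two roots $\pm\delta$. In the second case we choose $\delta$ with
$(v,\delta)>0$, using \eqref{negative}.

The points $v+s\beta$ lie in $\mu(R_\beta)$ for small $s\ge0$. For $s<0$ they do
not, since their norm exceeds $|v|$. So the Kirwan polytope of $R_\beta$ is
$\{v+s\beta\mid0\le s\le s_0\}$ for some $s_0>0$.

Suppose that $v+s_0\beta$ is not on a wall of $G$. Then $\sigma$ attains its
maximum $s_0$ on the cross-section of $R_\beta$ over the open chamber. This
happens at a $T$-fixed point, so $s_0\ge1$.

Suppose instead that $v+s_0\beta$ is on the wall of $\delta$. By reflection,
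$\mu(R_\beta)$ contains $v+s\beta$ for $0\le s\le2s_0$. The endpoint
$s_\delta v$ is the image of the $T$-fixed point $s_\delta p\in R_\beta$. So
$2s_0\ge1$.

In both cases $v+\beta\in\mu(M)$. Hence $|v+\beta|\le|v|$, which is
\eqref{norm}.
\end{proof}

\begin{lemma}\label{crossing}
Let $\alpha\in\Phi^+_v$ and $0<s<1$, and suppose that $w=v+s\beta$ is
orthogonal to $\alpha$. Let $y\in R_\beta$ satisfy $\mu(y)=w$.
\begin{enumerate}
\item[(i)] The group $H_1(\mu^{-1}(w);\Z)$ has nonzero torsion.
\item[(ii)] If $2\alpha\notin\Z\beta$, then the representation of $H_\beta$ on
$T_yY_w$ has a subrepresentation with weights $0,\alpha,-\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber $F=\mu^{-1}(w)$ is the isotropic orbit $K_w\cdot y$. The integer
$k=-\pair{\beta}{\alpha^\vee}$ is positive.

(i) Let $\Gamma\subset F$ be the loop through $y$ traced by $T/H_\beta$. It
bounds a disc of area $s$ in $M$. If $\Gamma$ were null-homologous in $F$, we
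would obtain an integral cycle of area $s\notin\Z$. So $[\Gamma]\ne0$ in
$H_1(F;\Z)$. The loop $t\mapsto\exp(t\alpha^\vee)y$ represents $-k[\Gamma]$. It
is contractible in $F$, since the coroot factors through a homomorphism
$SU(2)\to K_w$. Thus $[\Gamma]$ is a nonzero torsion class.

(ii) As $s\notin\Z$, the circle $T/H_\beta$ does not fix $y$. Hence the Lie
algebra $\lie k_y$ of the stabilizer does not contain $\alpha^\vee$. Let
$\lie k_\alpha\subset\lie k_w$ be the real root plane of $\alpha$. Since
$2\alpha\notin\Z\beta$, it is an irreducible real representation of $H_\beta$.
It is not contained in $\lie k_y$, because
$\alpha^\vee\in[\lie k_\alpha,\lie k_\alpha]$. So it meets $\lie k_y$ trivially.
Therefore $(\lie t\oplus\lie k_\alpha)\cdot y$ is an invariant isotropic
subspace of $T_yY_w$, isomorphic to $\R\oplus\lie k_\alpha$. Its complex span is
isomorphic to its complexification, which has the stated weights.
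\end{proof}

\subsection{The distance to the first wall}

\begin{proposition}\label{half}
We have $b\ge\frac12$.
\end{proposition}

\begin{proof}
Suppose that $b<\frac12$.

\textbf{Step 1: reduction to rank two.} There are a weight $\gamma_0$ of $V$
and a root $\alpha_0\in\Phi_v^+$ with
$\pair{v+\gamma_0/2}{\alpha_0^\vee}<0$. Let $T'$ be the identity component of
$\ker\alpha_0\cap\ker\gamma_0$. Apply Lemma \ref{fixed} to the component $M'$ of
$M^{T'}$ through $p$. The $\lie t'$-component of $\mu$ is constant on $M'$.
Subtracting it makes $M'$ an integral multiplicity free manifold for the group
$K'/T'$. The norm of the moment map is still maximal at $p$. The new slice is
$V^{T'}$, which has $\gamma_0$ as a weight, and $\alpha_0$ is still a root.
Pairings with $\alpha_0^\vee$ are unchanged. So we may assume that
$\dim T\le2$.

Choose a weight $\beta$ of $V$ and a root $\alpha\in\Phi^+_v$ such that
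$w=v+b\beta$ is orthogonal to $\alpha$. After applying an element of $W_v$ we
may assume that $\beta$ is dominant for $L$. Then $w\in\lie t^*_+$. The numbers
$$a=\pair{v}{\alpha^\vee},\qquad k=-\pair{\beta}{\alpha^\vee}$$
are positive integers with $b=a/k<\frac12$. Thus
\begin{equation}\label{k}
k\ge2a+1 .
\end{equation}
By \eqref{norm}, $(w,\beta)<0$. So $w\ne0$, and $\beta$ is not proportional to
$\alpha$. It follows that $\dim T=2$, and that $\pm\alpha$ are the only roots
orthogonal to $w$.

\textbf{Step 2: the weights of $V$.} By Lemma \ref{segment} there is
$y\in R_\beta$ with $\mu(y)=w$. By \eqref{dimension}, $\dim Y_w\le 6$. So by
Lemma \ref{crossing}(ii), the weights of $H_\beta$ on $T_yY_w$ are exactly
$0,\alpha,-\alpha$. Its weights on $T_yM$ are then $0$, $\alpha$, and all the
negative roots. As $R_\beta$ is connected, its weights on $T_pM$ are the same.
Removing the weights of $K\cdot p$, we find that, modulo $\Z\beta$,
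$$\text{the weights of $V$ are $0$, $\alpha$, and the negative roots of $L$.}$$
In particular, $V$ has a weight
$$\gamma=\alpha+m\beta,\qquad m\in\Z.$$
We have $(v,\alpha)>0$, while $(v,\beta)$ and $(v,\gamma)$ are negative. So
$m\ge1$.

We claim that $C\subset\cone(\beta,\gamma)$. If $L=T$, then $\beta$ and
$\gamma$ are the only weights, and the claim follows from \eqref{hull}.
Otherwise $L$ has exactly one positive root $\alpha'$, since $v\neq0$, and
$\dim_\C V=3$. The weight $\beta$ is not proportional to $v$, for otherwise $w$
would be a multiple of $v$ orthogonal to $\alpha$, hence zero. So the weights
of $V$ are $\beta$, $s_{\alpha'}\beta$, and a third weight fixed by
$s_{\alpha'}$. By \eqref{negative}, the third weight and
$\beta+s_{\alpha'}\beta$ are positive multiples of $-v$. By \eqref{hull}, $C$
lies in the $L$-dominant half of $\cone(\beta,s_{\alpha'}\beta)$, which is
$\cone(\beta,-v)$. As $\gamma$ is the second or the third weight, this cone lies
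in $\cone(\beta,\gamma)$.

\textbf{Step 3: a triangle containing $\Delta$.} Put
$$\beta'=s_\alpha\beta=\beta+k\alpha=(1-km)\beta+k\gamma .$$
For small $t>0$, the point $x=w+t\beta'=s_\alpha(v+(b+t)\beta)$ lies in the open
chamber. By Lemma \ref{segment}, $x=\mu(y')$ for a point
$y'\in s_\alpha R_\beta$. This point is fixed by the circle $S\subset T$ with
Lie algebra $\ker\beta'$. It is not fixed by $T$, because $b+t\notin\Z$.

By \eqref{dimension}, $\dim Y_x\le4$. The circle $S$ acts trivially on
$\lie t\cdot y'\neq0$, so it has at most one nonzero weight on $T_{y'}Y_x$.
Hence the moment map of $S$ on $Y_x$ has a local extremum at $y'$. Since $\Psi$
is open and $\Delta$ is convex, $\Delta$ lies on one side of the line
$w+\R\beta'$.

Together with Step 2 and \eqref{cone}, this places $\Delta$ in the triangle
with vertices $v$, $w$ and
$$u=v+t_1\gamma=s_\alpha(v+t_2\beta),\qquad
t_1=\frac{a}{km-1},\quad t_2=\frac{am}{km-1}>b.$$
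By \eqref{k},
$$0<t_1\le t_2\le\frac a{k-1}\le\frac12 .$$

\textbf{Step 4: the contradiction.} Applying \eqref{norm} to $\gamma$ and to
$\beta$ gives
$$(u,\gamma)\le0,\qquad (u,\beta')=(v+t_2\beta,\beta)\le0 .$$
The edges of the triangle leave $u$ in the directions $-\gamma$ and $-\beta'$.
So $u$ is the point of the triangle closest to the origin, and $|\mu|\ge|u|$ on
all of $M$.

By Lemma \ref{segment}, the functions $|v+s\gamma|$ and $|v+s\beta|$ are
therefore at least $|u|$ for $0\le s\le1$. They equal $|u|$ at the interior
points $t_1$ and $t_2$ respectively. Hence $(u,\gamma)=(u,\beta')=0$. The vectors
$\gamma$ and $\beta'$ are independent, as $km\ne1$, so $u=0$. But
$\pair{u}{\alpha^\vee}=k(t_2-b)>0$.
\end{proof}

\subsection{Groups of semisimple rank one}
For these groups we can continue the K\"ahler model across the wall.

\begin{proposition}\label{rankone}
If $\Phi^+=\{\alpha\}$ and $b<1$, then $w_G(M)\ge1$.
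\end{proposition}

\begin{proof}
Passing to a finite cover, assume that $K=SU(2)\times Z$ with $Z$ a torus. Since
$b$ is finite, $L=T$ and $a=\pair{v}{\alpha^\vee}$ is a positive integer. The
weights $\beta_1,\dots,\beta_r$ of $V$ are linearly independent, because the
fibers of $\mu_V$ are $T$-orbits. Put $k_j=-\pair{\beta_j}{\alpha^\vee}$. This is
the degree of the corresponding normal line bundle of the sphere $K\cdot p$.

Since $b<1$, some index $j$ has $k_j>a$. For such an index, Lemma
\ref{segment} gives
$$s_\alpha(v+\beta_j)=v+\beta_j+(k_j-a)\alpha\in\Delta
\subset v+\cone(\beta_1,\dots,\beta_r).$$
So $\alpha=\sum n_i\beta_i$, with $n_i\ge0$ for $i\ne j$ and
$(k_j-a)n_j\ge-1$. By \eqref{negative} and $(v,\alpha)>0$, we have $n_j<0$. This
determines $j$. We may thus assume that
\begin{equation}\label{short}
k_1>a,\qquad 0<-(k_1-a)n_1\le1,\qquad k_j\le a\ \text{ for }j\ge2 .
\end{equation}
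Put $w=v+b\beta_1$. We now find a symplectic submanifold $B\subset M$ and a
holomorphic model $N$ for its normal bundle.

\textbf{Case 1: $2\alpha\notin\Z\beta_1$.} By Lemma \ref{crossing}(ii) and the
connectedness of $R_{\beta_1}$, the root $\alpha$ is congruent modulo
$\Z\beta_1$ to a weight of $T_pM$. This weight is neither $-\alpha$ nor
$\beta_1$, so we may call it $\beta_2$. Then $n_1\in\Z$, and \eqref{short} gives
$$\alpha=\beta_2-\beta_1,\qquad k_1=a+1,\qquad k_2=a-1 .$$
Let $B=K\cdot p\cong(\CP^1,a\,\omega_{FS})$, and let
$$N=\bigl(\C^2\otimes\mathcal O(a)\bigr)\oplus\bigoplus_{j\ge3}\mathcal O(k_j).$$
Here $\C^2$ is the standard representation of $SU(2)$. The torus $Z$ acts on the
first summand by $\beta_1|_Z=\beta_2|_Z$, and on the others by $\beta_j|_Z$. The
fiber of $N$ at $p$ has weights $\beta_1,\dots,\beta_r$. So $N$ is equivariantly
isomorphic to the normal bundle of $B$. Choose $\xi_0\in\lie t$ with
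$\pair{\beta_j}{\xi_0}=1$ for all $j$.

\textbf{Case 2: $2\alpha\in\Z\beta_1$.} Now $\beta_1=-\frac{k_1}2\alpha$, with
$k_1\in\{2,4\}$. Let $B$ be the component of $M^Z$ through $p$. Its weights at
$p$ are $-\alpha$ and $\beta_1$. By Lemma \ref{fixed} it is a multiplicity free
$SU(2)$-manifold. It contains $R_{\beta_1}$, so its polytope is the segment from
$w$ to $v$. Its principal isotropy group is cyclic of order $k_1$.

By Theorem \ref{knop}(iii), if $k_1=2$ then $B$ is a product of two spheres of
area $a/2$. If $k_1=4$, it is $\mathbb P(\mathrm{Sym}^2\C^2)$ with lines of area
$a/2$. Integrality and $a<k_1$ force $a=2$ and $k_1=4$. Thus
$B\cong(\CP^2,\omega_{FS})$, and $K\cdot p$ is a conic.

The characters $\beta_j|_Z$, $j\ge2$, are distinct, so they split the normal
bundle of $B$ into line bundles. A $K$-equivariant line bundle on $B$ is
determined by its degree and its $Z$-character. Hence the normal bundle is
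$$N=\bigoplus_{j\ge2}\mathcal O(k_j/2).$$
Choose $\xi_0\in\lie t$ with $\pair{\beta_1}{\xi_0}=0$ and
$\pair{\beta_j}{\xi_0}=1$ for $j\ge2$.

\textbf{Comparison with the model.} In both cases $\omega_B=e\,\omega_{FS}$ for
a positive integer $e$, and $N$ is a sum of line bundles $\mathcal O(e_j)$ with
$e_j\le e$. Give them their standard metrics, and write $q=\sum q_j$
accordingly. With respect to the Chern connection,
$\Omega=\pr^*\omega_B+dd^cq$ is the sum of the standard form on the fibers and
the horizontal form $(e-\sum e_jq_j)\omega_{FS}$. So it is K\"ahler on
$E=\{q<1\}$. By Lemma \ref{ball}, it suffices to embed $\{q<c\}$ in $M$ for
every $c<1$. This is clear if $N=0$, so assume $N\ne0$.

By the equivariant neighborhood theorem, $M$ and $E$ are isomorphic Hamiltonian
$K$-manifolds near $B$. Since $\pair{\alpha}{\xi_0}=0$, the element $\xi_0$ is
central. Also $\exp\xi_0$ acts trivially on $T_pM$, and hence on $M$. So
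$h_0=\pair{\mu-v}{\xi_0}$ generates a circle action on $M$. Its minimum set is
$B$, and all its normal weights there are $1$. The corresponding function on $E$
is $q$.

This circle acts freely on $\{0<h_0<1\}$. Indeed, consider a component of the
fixed set of a nontrivial subgroup that meets $\{h_0<1\}$. The minimum of $h_0$
on it is attained at a fixed point of the circle. By \eqref{integer} this point
lies in $B$. Since the normal weights are $1$, the component is $B$.

For $0<t<1$ let $(M_t,\omega_t)$ be the reduction at $h_0=t$. By the
equivariant form of the Duistermaat-Heckman theorem \cite{DH}, the
$K$-equivariant symplectic class of $M_t$ is an affine function of $t$. So for
each $X\in\lie k$ the integral
$$I(t,X)=\int_{M_t}e^{\pair{\mu}{X}}e^{\omega_t}$$
is real analytic in $t\in(0,1)$. The same holds for the reductions of $E$. The
two integrals agree for small $t$, hence for all $t\in(0,1)$. Integrate over
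$0<t<c$. We find that the Liouville measures of $\{h_0<c\}$ and $\{q<c\}$ have
the same push-forward to $\lie k^*$, since these compactly supported measures
have the same Laplace transform.

Comparing supports, the symplectic cuts of $M$ and $E$ below the level $c$ have
the same moment image. They are closed, connected, and isomorphic to $M$ near
$B$. So both are multiplicity free, with the same principal isotropy group. By
Theorem \ref{knop}(iii) they are isomorphic. The isomorphism preserves moment
maps, so it identifies $\{q<c\}$ with $\{h_0<c\}\subset M$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{bound} and \ref{half} give $w_G(M)\ge\frac12$. If $b\ge1$,
then Proposition \ref{bound} gives $w_G(M)\ge1$. This includes the case of a
torus, where $b=\infty$.

Suppose that $b<1$. By Lemmas \ref{segment} and \ref{crossing}(i), some fiber of
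$\mu$ has torsion in its first homology, so case (a) does not occur. In case (b)
we apply Proposition \ref{rankone}.
\end{proof}

%------------------------------------------------------------------
\section{An example and a summary}\label{examples}

\begin{example}
Let $SO(3)$ act on $\CP^2$, with lines of area $1$. The extremal orbit is the
invariant conic. We have $\pair{v}{\alpha^\vee}=2$, and $V$ has the single weight
$-2\alpha$. Thus $b=\frac12$, and Proposition \ref{half} is sharp. The fiber over
the wall is $\mathbb{RP}^2$, whose first homology is $\Z/2$. The region
$\{h<\frac12\}$ is its complement, which has Gromov width exactly $\frac12$ by
Biran's theorem on Lagrangian barriers \cite{B2}. So a larger ball has to meet
the fiber over the wall, as the balls of Proposition \ref{rankone} do.
\end{example}

The table lists the lower bounds for integral multiplicity free manifolds.

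\begin{center}
\begin{tabular}{l|c|l}
\hline
Hypothesis & Bound & Source\\ \hline\hline
invariant K\"ahler structure & $1$ & \cite{Br}, \cite{MP}\\ \hline
fibers of $\mu$ have torsion free $H_1$ & $1$ & Theorem \ref{main}(a)\\ \hline
semisimple rank at most one & $1$ & Theorem \ref{main}(b)\\ \hline
none & $1/2$ & Theorem \ref{main}\\ \hline
\end{tabular}
\end{center}

\medskip
The case of Biran's conjecture that remains is that of a manifold with no
invariant K\"ahler structure, for a group of semisimple rank at least two, with
$\frac12\le b<1$.

\end{document}
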